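\documentclass[envcountsect,runningheads,a4paper,leqno]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\newcommand{\true}{\ensuremath{\mathbf{tt}}}
\newcommand{\false}{\ensuremath{\mathbf{ff}}}
\newcommand{\F}{\ensuremath{\mathbf{F}}}
\newcommand{\G}{\ensuremath{\mathbf{G}}}
\newcommand{\X}{\ensuremath{\mathbf{X}}}
\newcommand{\U}{\ensuremath{\mathbin{\mathbf{U}}}}
\newcommand{\W}{\ensuremath{\mathbin{\mathbf{W}}}}
\newcommand{\M}{\ensuremath{\mathbin{\mathbf{M}}}}
\newcommand{\R}{\ensuremath{\mathbin{\mathbf{R}}}}
\newcommand{\GF}{\ensuremath{\mathbf{G\hspace{-0.04cm}F}}}
\newcommand{\FG}{\ensuremath{\mathbf{F\hspace{-0.04cm}G}}}
\newcommand{\lo}[1]{{#1}^{\downarrow}}
\newcommand{\hi}[1]{{#1}^{\uparrow}}
\newcommand{\ex}[1]{{#1}^{*}}
\newcommand{\below}{\sqsubseteq}

\begin{document}

\title{A Short Compositional Proof of the \\ Normalization Theorem for Linear Temporal Logic}
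\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Normalization Theorem for LTL}
\institute{}
\maketitle

\begin{abstract}
Chang, Manna, and Pnueli proved that one alternation between strong and weak until suffices to express every formula of Linear Temporal Logic (LTL). Their argument goes through automata and has a non-elementary blow-up. Esparza, Rubio, and Sickert have since given two kinds of syntactic proof with a single exponential blow-up. One guesses the limit behaviour of a word and verifies the guess. The other uses six rewrite rules and three termination arguments. We give a shorter proof that needs neither device. A structural induction approximates every formula, from below and from above, by formulas that are wrong at only finitely many positions of each word. One equivalence then removes the alternations, and a Boolean case split finishes the job. For formulas with $n$ nodes we reach the normal form of the rewrite system with fewer than $4^{n}$ nodes, where the bound proved for that system is $4^{7n}$.
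\end{abstract}

\section{Introduction}

Soon after Pnueli proposed Linear Temporal Logic (LTL) as a specification language \cite{Pnueli77}, he and his collaborators began to classify the properties it can express. The outcome was the safety-progress hierarchy \cite{LPZ85,MannaP90}, whose top class, reactivity, contains all of LTL. Chang, Manna, and Pnueli \cite{ChangMP92} gave this fact a syntactic form: every formula has an equivalent in which no branch of the syntax tree switches more than once between the strong until $\U$ and the weak until $\W$. This is the Normalization Theorem. Its original proof relies on a detour through counter-free automata and star-free expressions \cite{Zuck86}, at non-elementary cost.

In 2020, Sickert and Esparza \cite{SickertE20} found a direct proof with a single exponential blow-up, building on work of Esparza, K\v{r}et\'insk\'y, and Sickert \cite{EsparzaKS20}. Their formula guesses which subformulas hold infinitely often and which hold almost always, simplifies the input according to the guess, and tests the guess. Esparza, Rubio, and Sickert \cite{EsparzaRS22} then replaced the guesses by six rewrite rules with contexts. The main theorem of their paper says that every formula $\varphi$ has an equivalent with at most $4^{7|\varphi|}$ nodes in a particularly strict normal form. It is proved by three inductions, each with its own measure and size estimate. In \cite[Sect.~4]{EsparzaRS24} the same authors simplified the first proof, by means of a calculus of equivalence under a context and a lemma that patches contexts together. To our knowledge this is the simplest proof so far, and it is the version on which current applications rely \cite{KretinskyMP26,WeinhuberPGV26}.

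In this paper we prove the main theorem of \cite{EsparzaRS22}, with the bound $4^{|\varphi|}$, by a shorter argument. Write $\alpha \below \beta$ if $\alpha$ implies $\beta$ and, on every word, the two formulas differ at only finitely many positions. All operators of LTL respect this relation, and up to it each until can be traded for the other:
\[
(\alpha \W \beta) \wedge \GF\beta \;\below\; \alpha \U \beta
\qquad\qquad
\alpha \W \beta \;\below\; (\alpha \U \beta) \vee \FG\alpha .
\]
So, if we regard $\GF$- and $\FG$-formulas as atoms, every $\varphi$ lies between a formula $\lo\varphi$ without $\U$ and a formula $\hi\varphi$ without $\W$. The equivalence $\alpha \W \beta \equiv \alpha \U (\beta \vee \G\lo\alpha)$ now removes every $\U$ from under every $\W$. Finally, the new atoms are constant along each word, and a case split moves them to the top.

The ingredients have close ancestors. Our three translations are versions of the three guess-dependent translations of \cite{EsparzaKS20,SickertE20,EsparzaRS24} in which the test is written into the formula at the place where it is needed. In particular, the idea of rewriting $\alpha \W \beta$ to $\alpha \U (\beta \vee \G\gamma)$ with a simplified $\gamma$ is from \cite{SickertE20}. Treating $\GF$ and $\FG$ as single operators, and the final case split, are from \cite{EsparzaRS22}. What we add is the guess-free form of the translations and the invariant $\lo\varphi \below \varphi \below \hi\varphi$. The invariant holds on all words without hypotheses, and so the arguments about correct and incorrect guesses, which make up the bulk of the proofs in \cite{SickertE20,EsparzaRS24}, are no longer needed. We use no result of the cited papers without proof.

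Sections~\ref{sec:prelims} and~\ref{sec:hierarchy} fix notation and recall the hierarchy. Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:summary} states the resulting algorithm and gives examples, and Section~\ref{sec:extensions} covers the release operators, the dual normal form, and a finer size bound.

\section{Preliminaries}
\label{sec:prelims}

Fix a finite set $Ap$ of atomic propositions. A \emph{word} is an infinite sequence $w = w[0]\,w[1]\cdots$ of subsets of $Ap$, and $w_i$ is its suffix $w[i]\,w[i+1]\cdots$. We use the extended syntax of \cite{EsparzaRS22}, which has $\GF$ and $\FG$ as operators of their own.

\begin{definition}
A \emph{literal} $\ell$ is one of $\true$, $\false$, $a$, $\neg a$, where $a \in Ap$. \emph{Formulas} are given by
\[
\varphi ::= \ell \mid \varphi \wedge \varphi \mid \varphi \vee \varphi \mid \X\varphi \mid \varphi \U \varphi \mid \varphi \W \varphi \mid \GF\varphi \mid \FG\varphi .
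\]
We abbreviate $\F\varphi := \true \U \varphi$ and $\G\varphi := \varphi \W \false$. Literals and Boolean connectives have their usual meaning, with $w \models a$ iff $a \in w[0]$, and
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
w \models \X\alpha & w_1 \models \alpha, \\
w \models \alpha \U \beta & \text{for some $j$, $w_j \models \beta$ and $w_i \models \alpha$ for all $i<j$}, \\
w \models \alpha \W \beta & \text{$w \models \alpha \U \beta$, or $w_i \models \alpha$ for all $i$}, \\
w \models \GF\alpha & \text{$w_i \models \alpha$ for infinitely many $i$}, \\
w \models \FG\alpha & \text{$w_i \models \alpha$ for all but finitely many $i$}.
\end{array}
\]
\end{definition}

We say that $\varphi$ \emph{holds at position $i$} of $w$ if $w_i \models \varphi$. We write $\varphi \models \psi$ if every word satisfying $\varphi$ satisfies $\psi$, and $\varphi \equiv \psi$ if the converse is also true. The number of nodes of the syntax tree of $\varphi$, whose leaves are the literals, is $|\varphi|$. Nodes labelled $\GF$ or $\FG$ are \emph{limit nodes}, and the formulas rooted at them are \emph{limit formulas} (they are suspendable in the sense of \cite{Babiak13}). A node is \emph{temporal} if it is a limit node or is labelled $\X$, $\U$, or $\W$.

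Three facts are immediate from the semantics. In the first two, $\chi'$ is obtained from $\chi$ by replacing occurrences of a subformula $\alpha$ by $\alpha'$.
\begin{description}
\item[(F1)] Operators are monotone: if $\alpha \models \alpha'$, then $\chi \models \chi'$.
\item[(F2)] Operators do not look at the past: if $\alpha$ and $\alpha'$ agree at all positions $i \geq j$ of a word, then so do $\chi$ and $\chi'$.
\item[(F3)] A limit formula holds at all positions of a word or at none.
\end{description}

\section{The Safety-Progress Hierarchy}
\label{sec:hierarchy}

We need only the syntactic side of the hierarchy, in the notation of \cite{CernaP03}. Here $\GF\alpha$ and $\FG\alpha$ are read as $\G(\F\alpha)$ and $\F(\G\alpha)$.

\begin{definition}
Let $\Sigma_0 = \Pi_0$ be the closure of the literals under $\wedge,\vee$. Then $\Sigma_{i+1}$ is the closure of $\Pi_i$ under $\wedge,\vee,\X,\U$, and $\Pi_{i+1}$ is the closure of $\Sigma_i$ under $\wedge,\vee,\X,\W$. Finally, $\Delta_i$ is the closure of $\Sigma_i \cup \Pi_i$ under $\wedge,\vee$.
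\end{definition}

The Normalization Theorem \cite{LPZ85,ChangMP92} states that every formula has an equivalent in $\Delta_2$. The proofs of \cite{SickertE20,EsparzaRS24} establish an equivalence of the shape
\[
\varphi \equiv \bigvee_{M,N} \Big( \varphi_{M,N} \wedge \bigwedge_{\psi \in M} \GF\,\psi_N \wedge \bigwedge_{\psi \in N} \FG\,\psi_M \Big),
\]
where $M$ and $N$ are guessed sets of subformulas, and $\varphi_{M,N} \in \Sigma_2$, $\psi_N \in \Sigma_1$, and $\psi_M \in \Pi_1$ are translations that depend on the guess. The tests for $M$ are built from $N$, and those for $N$ from $M$. One has to show that the translations are faithful under the right guess, that the right guess passes the tests, and that a wrong guess that passes them does no harm. None of these obligations arises below.

\section{A Compositional Normalization Procedure}
\label{sec:main}

Our target is the following normal form.

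\begin{definition}[\cite{EsparzaRS22}]
\label{def:nf}
A formula is in \emph{normal form} if, in its syntax tree,
\begin{enumerate}
\item $\W$-nodes have no $\U$-node below them;
\item temporal nodes have no limit node below them;
\item $\GF$-nodes have no $\W$-node below them, and $\FG$-nodes no $\U$-node.
\end{enumerate}
\end{definition}

Such a formula is a positive Boolean combination of $\Sigma_2$-formulas and of formulas $\GF\psi$ with $\psi \in \Sigma_1$, and so belongs to $\Delta_2$. On the way we allow limit formulas to occur wherever a literal can.

\begin{definition}
\label{def:quasi}
The formulas of \emph{sorts} $\lambda$, $\sigma$, $\pi$, and $\tau$ are given by
\begin{align*}
\lambda &::= \GF\sigma \mid \FG\pi \\
\sigma &::= \ell \mid \lambda \mid \sigma \wedge \sigma \mid \sigma \vee \sigma \mid \X\sigma \mid \sigma \U \sigma \\
\pi &::= \ell \mid \lambda \mid \pi \wedge \pi \mid \pi \vee \pi \mid \X\pi \mid \pi \W \pi \\
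\tau &::= \pi \mid \tau \wedge \tau \mid \tau \vee \tau \mid \X\tau \mid \tau \U \tau
\end{align*}
Formulas of sort $\tau$ are called \emph{quasi-normal}.
\end{definition}

Stage~1 approximates a formula by formulas of sorts $\pi$ and $\sigma$. Stage~2 turns it into an equivalent quasi-normal formula, and Stage~3 into normal form.

\subsection*{Stage 1: Approximating from below and from above.}

\begin{definition}
We write $\alpha \below \beta$ if $\alpha \models \beta$ and, on every word, $\alpha$ and $\beta$ agree at all but finitely many positions.
\end{definition}

This relation is transitive and contains $\equiv$. By (F1) and (F2) it is \emph{compatible} with all operators: if $\alpha \below \alpha'$, then replacing $\alpha$ by $\alpha'$ in a formula $\chi$ yields a formula $\chi'$ with $\chi \below \chi'$. The limit operators ignore finitely many positions, and so
\begin{equation}
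\label{eq:limit}
\alpha \below \alpha' \quad\text{implies}\quad \GF\alpha \equiv \GF\alpha' \;\text{ and }\; \FG\alpha \equiv \FG\alpha' .
\end{equation}

\begin{lemma}
\label{lem:trade}
For all formulas $\alpha$ and $\beta$,
\begin{align}
(\alpha \W \beta) \wedge \GF\beta \;&\below\; \alpha \U \beta, \label{eq:down}\\
\alpha \W \beta \;&\below\; (\alpha \U \beta) \vee \FG\alpha. \label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
Recall that $\alpha \W \beta \equiv (\alpha \U \beta) \vee \G\alpha$. The two implications follow from $\G\alpha \wedge \GF\beta \models \alpha \U \beta$ and $\G\alpha \models \FG\alpha$. Now fix a word $w$. The sides of (\ref{eq:down}) agree everywhere if $w \models \GF\beta$, and otherwise both are false from some position on. The sides of (\ref{eq:up}) agree everywhere if $w \not\models \FG\alpha$, and otherwise both are true from some position on. \qed
\end{proof}

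Define $\lo\varphi$ and $\hi\varphi$ by simultaneous recursion. Both maps fix the literals and commute with $\wedge$, $\vee$, and $\X$, and
\begin{align*}
\lo{(\alpha \U \beta)} &= (\lo\alpha \W \lo\beta) \wedge \GF\hi\beta
& \hi{(\alpha \U \beta)} &= \hi\alpha \U \hi\beta \\
\lo{(\alpha \W \beta)} &= \lo\alpha \W \lo\beta
& \hi{(\alpha \W \beta)} &= (\hi\alpha \U \hi\beta) \vee \FG\lo\alpha \\
\lo{(\GF\alpha)} &= \hi{(\GF\alpha)} = \GF\hi\alpha
& \lo{(\FG\alpha)} &= \hi{(\FG\alpha)} = \FG\lo\alpha .
\end{align*}
By inspection of the clauses, $\lo\varphi$ has sort $\pi$ and $\hi\varphi$ has sort $\sigma$.

\begin{proposition}
\label{prop:sandwich}
Every formula $\varphi$ satisfies $\lo\varphi \below \varphi \below \hi\varphi$.
\end{proposition}

\begin{proof}
By structural induction. For a proper subformula $\psi$, the hypothesis and (\ref{eq:limit}) give $\GF\hi\psi \equiv \GF\psi$ and $\FG\lo\psi \equiv \FG\psi$, which settles the case of limit formulas. Compatibility settles all clauses that keep the top operator. For the two remaining clauses, compatibility and Lemma~\ref{lem:trade} give
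\begin{gather*}
\lo{(\alpha \U \beta)} \;\below\; (\alpha \W \beta) \wedge \GF\beta \;\below\; \alpha \U \beta, \\
\alpha \W \beta \;\below\; (\alpha \U \beta) \vee \FG\alpha \;\below\; \hi{(\alpha \W \beta)} .
\end{gather*}
\qed
\end{proof}

\subsection*{Stage 2: From approximation to equivalence.}

The finitely many errors of a lower approximation can be bridged by an until.

\begin{lemma}
\label{lem:bridge}
If $\gamma \below \alpha$, then $\alpha \W \beta \equiv \alpha \U (\beta \vee \G\gamma)$.
\end{lemma}

\begin{proof}
The right side implies the left because $\G\gamma \models \G\alpha$. Conversely, $\alpha \U \beta$ implies the right side. So does $\G\alpha$: if $\alpha$ holds at all positions of a word, then $\gamma$ holds at all but finitely many, and hence $\G\gamma$ holds at some position. \qed
\end{proof}

Define $\ex\varphi$ as follows. The map fixes the literals, commutes with $\wedge$, $\vee$, $\X$, and $\U$, and
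\[
\ex{(\alpha \W \beta)} = \ex\alpha \U (\ex\beta \vee \G\lo\alpha)
\qquad
\ex{(\GF\alpha)} = \GF\hi\alpha
\qquad
\ex{(\FG\alpha)} = \FG\lo\alpha .
\]

\begin{proposition}
\label{prop:quasi}
Let $n = |\varphi|$. The formula $\ex\varphi$ is quasi-normal and equivalent to $\varphi$. It has at most $2^n-1$ nodes and at most $n-1$ distinct limit subformulas.
\end{proposition}

\begin{proof}
Quasi-normality is read off the clauses, since $\G\lo\alpha$ has sort $\pi$. Equivalence follows by structural induction from Proposition~\ref{prop:sandwich}, using Lemma~\ref{lem:bridge} for $\W$ and (\ref{eq:limit}) for the limit operators.

The clauses create only two kinds of limit formula: $\GF\hi\beta$ for a subformula $\alpha \U \beta$ or $\GF\beta$ of $\varphi$, and $\FG\lo\alpha$ for a subformula $\alpha \W \beta$ or $\FG\alpha$ of $\varphi$. Thus each inner node of $\varphi$ accounts for at most one.

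We prove the size bound for all three translations at once, by induction. It is clear for literals and unary operators. A clause for a binary operator contains at most two translations of one argument, one translation of the other, and four further nodes. If these arguments have $p$ and $q$ nodes, respectively, the total is at most
\[
2(2^p-1) + (2^q-1) + 4 \;=\; 2^{p+1} + (2^q+2) - 1 \;\leq\; 2^{p+q} + 2^{p+q} - 1 \;=\; 2^n - 1 .
\]
\qed
\end{proof}

\subsection*{Stage 3: Splitting on the limit formulas.}

The last stage uses Shannon's expansion, in the monotone form of \cite{EsparzaRS22}.

\begin{lemma}
\label{lem:split}
Let $\lambda$ be a limit formula, and let $\chi[c]$ be the result of replacing every occurrence of $\lambda$ in $\chi$ by $c \in \{\true,\false\}$. Then
$\chi \equiv (\lambda \wedge \chi[\true]) \vee \chi[\false]$.
\end{lemma}

\begin{proof}
We use (F2) and (F3). On a word that violates $\lambda$, both sides agree with $\chi[\false]$. On a word that satisfies $\lambda$, both agree with $\chi[\true]$, since $\chi[\false] \models \chi[\true]$ by (F1). \qed
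\end{proof}

\begin{proposition}
\label{prop:split}
A quasi-normal formula $\chi$ with at most $s$ nodes and at most $k$ distinct limit subformulas has an equivalent in normal form with fewer than $(2^{k+1}-1)(s+1)$ nodes.
\end{proposition}

\begin{proof}
By induction on $k$. If $\chi$ has no limit subformula, it is in normal form. Otherwise, let $\lambda$ be a smallest one. It has sort $\lambda$ and no proper limit subformula, so it is in normal form.

For $c \in \{\true,\false\}$, the formula $\chi[c]$ is quasi-normal and has at most $s$ nodes. Each of its limit subformulas is $\lambda'[c]$ for a limit subformula $\lambda' \neq \lambda$ of $\chi$, so there are at most $k-1$ of them. By the induction hypothesis, $\chi[c]$ has an equivalent $\chi_c$ in normal form with fewer than $m = (2^k-1)(s+1)$ nodes. The formula $(\lambda \wedge \chi_{\true}) \vee \chi_{\false}$ is in normal form, and is equivalent to $\chi$ by Lemma~\ref{lem:split}. Its size is at most $2(m-1) + s + 2 = (2^{k+1}-1)(s+1) - 1$. \qed
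\end{proof}

\subsection*{The Normalization Theorem}

\begin{theorem}
\label{thm:main}
Every formula $\varphi$ is equivalent to a formula in normal form with fewer than $4^{|\varphi|}$ nodes.
\end{theorem}

\begin{proof}
Let $n = |\varphi|$. By Proposition~\ref{prop:quasi}, we can apply Proposition~\ref{prop:split} to $\ex\varphi \equiv \varphi$ with $s = 2^n-1$ and $k = n-1$. The result has fewer than $(2^n-1)\,2^n$ nodes. \qed
\end{proof}

\section{Summary of the normalization algorithm}
\label{sec:summary}

The proof is constructive, and the algorithm has two steps.
\begin{enumerate}
\item Compute $\ex\varphi$ by the clauses of Table~\ref{tab:clauses}.
\item Unless the formula is in normal form, split on a smallest limit subformula by Lemma~\ref{lem:split}, and repeat this step on both branches.
\end{enumerate}

\begin{table}[ht]
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
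\varphi & \lo\varphi & \hi\varphi & \ex\varphi \\
\midrule
\alpha \U \beta & (\lo\alpha \W \lo\beta) \wedge \GF\hi\beta & \hi\alpha \U \hi\beta & \ex\alpha \U \ex\beta \\[0.5ex]
\alpha \W \beta & \lo\alpha \W \lo\beta & (\hi\alpha \U \hi\beta) \vee \FG\lo\alpha & \ex\alpha \U (\ex\beta \vee \G\lo\alpha) \\[0.5ex]
\GF\alpha & \GF\hi\alpha & \GF\hi\alpha & \GF\hi\alpha \\[0.5ex]
\FG\alpha & \FG\lo\alpha & \FG\lo\alpha & \FG\lo\alpha \\
\bottomrule
\end{array}
\]
\caption{The three translations. All of them fix literals and commute with $\wedge$, $\vee$, $\X$.}
\label{tab:clauses}
\end{table}

The mutual dependence between the tests of Section~\ref{sec:hierarchy} appears here as plain nesting of limit formulas. The nesting is resolved from the inside out by Lemma~\ref{lem:split}, which does not need to know where a limit formula came from.

\begin{example}
Let $\varphi = \alpha \W d$ with $\alpha = a \U (b \W c)$. Step~1 gives $\ex\varphi = \ex\alpha \U (d \vee \G\lo\alpha)$, where
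\[
\ex\alpha = a \U (b \U (c \vee \G b))
\qquad\text{and}\qquad
\lo\alpha = (a \W (b \W c)) \wedge \GF\big((b \U c) \vee \FG b\big) .
\]
Step~2 splits on $\FG b$ and then on the enclosing $\GF$-formula. Writing $\psi$ for $\ex\alpha \U (d \vee \G(a \W (b \W c)))$ and simplifying constants, we obtain
\[
\varphi \;\equiv\; (\FG b \wedge \psi) \vee (\GF(b \U c) \wedge \psi) \vee (\ex\alpha \U d) .
\]
\end{example}

\begin{example}
The family $\varphi_n = (\cdots(((a_0 \U a_1) \W a_2) \U a_3) \cdots) \U a_n$ is used in \cite{EsparzaRS22} to show that enumerating all guesses can be wasteful. Step~1 only replaces the $\W$-subformula by
\[
(a_0 \U a_1) \U \big(a_2 \vee \G((a_0 \W a_1) \wedge \GF a_1)\big) .
\]
One split on $\GF a_1$ then yields a normal form of size $O(n)$.
\end{example}

\section{Extensions}
\label{sec:extensions}

The proof of Theorem~\ref{thm:main} does not depend on this section. The claims made here are verified in the Appendix.

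\paragraph{The operators $\R$ and $\M$.} The release operators are defined by $\alpha \M \beta \equiv \beta \U (\alpha \wedge \beta)$ and $\alpha \R \beta \equiv (\alpha \M \beta) \vee \G\beta$. As in \cite{EsparzaRS22}, we let $\M$ count as $\U$ and $\R$ as $\W$ in the normal form, and likewise in Definition~\ref{def:quasi}. Theorem~\ref{thm:main} then holds with the same bound. It suffices to add the clauses
\begin{gather*}
\lo{(\alpha \M \beta)} = (\lo\alpha \R \lo\beta) \wedge \GF\hi\alpha
\qquad
\hi{(\alpha \R \beta)} = (\hi\alpha \M \hi\beta) \vee \FG\lo\beta \\
\ex{(\alpha \R \beta)} = (\ex\alpha \vee \G\lo\beta) \M \ex\beta
\end{gather*}
and to let the translations commute with $\M$ and $\R$ in the other three cases.

\paragraph{Dual normal form.} The dual form of \cite{EsparzaRS22} exchanges $\U$ and $\W$ in the first condition of Definition~\ref{def:nf}. To reach it, again with fewer than $4^{|\varphi|}$ nodes, let the translation of Stage~2 commute with $\W$ and put $\ex{(\alpha \U \beta)} = (\ex\alpha \wedge \F\hi\beta) \W \ex\beta$.

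\paragraph{A finer size bound.} If $\ex\varphi$ has $k$ distinct limit subformulas, then the output has fewer than $2^{k+1}(3|\varphi|^2+1)$ nodes. Moreover, only the following nodes of $\varphi$ contribute to $k$: limit nodes, and $\U$- or $\W$-nodes that lie below a limit node or in the left argument of a $\W$-node. So the blow-up is exponential only in the number of these nodes.

\section{Conclusions}

We have derived the Normalization Theorem, in the strict and single exponential form of \cite{EsparzaRS22}, from three elementary lemmas. The simplification comes from postponing all case distinctions to the end. Until then the limit formulas stay inside the formula, and correctness is a structural induction along the relation $\below$. We have not implemented the procedure, so we make no claim about how it compares with the existing ones in practice. We also leave open whether an exponential blow-up is necessary.

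\appendix

\section{Appendix}

We verify the claims of Section~\ref{sec:extensions}.

\paragraph{The operators $\R$ and $\M$.} Facts (F1) and (F2) hold for both operators. The counterparts of Lemma~\ref{lem:trade} are
\[
(\alpha \R \beta) \wedge \GF\alpha \;\below\; \alpha \M \beta
\qquad\text{and}\qquad
\alpha \R \beta \;\below\; (\alpha \M \beta) \vee \FG\beta .
\]
The implications follow from $\G\beta \wedge \GF\alpha \models \alpha \M \beta$ and $\G\beta \models \FG\beta$. The sides of the first relation agree everywhere on a word satisfying $\GF\alpha$, and are eventually both false on any other word. The sides of the second agree everywhere on a word violating $\FG\beta$, and are eventually both true on any other word.

The counterpart of Lemma~\ref{lem:bridge} says that $\gamma \below \beta$ implies $\alpha \R \beta \equiv (\alpha \vee \G\gamma) \M \beta$. If the right side holds, then $\beta$ holds up to and including a position satisfying $\alpha$ or $\G\gamma$, which gives $\alpha \M \beta$ or $\G\beta$, respectively. Conversely, $\alpha \M \beta$ implies the right side, and so does $\G\beta$, because then $\G\gamma$ holds at some position.

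The new clauses respect the sorts. Each contains at most two translations of one argument, one of the other, and four further nodes, and each $\M$- or $\R$-node accounts for at most one limit formula. Hence the proofs of Propositions~\ref{prop:sandwich}--\ref{prop:split} apply unchanged.

\paragraph{Dual normal form.} We claim that $\beta \below \gamma$ implies $\alpha \U \beta \equiv (\alpha \wedge \F\gamma) \W \beta$. The left side implies the right because $\F\gamma$ holds at every position before one satisfying $\beta$. Conversely, $(\alpha \wedge \F\gamma) \U \beta$ implies $\alpha \U \beta$. So does $\G(\alpha \wedge \F\gamma)$, since it implies $\G\alpha \wedge \GF\gamma$, and $\GF\gamma \equiv \GF\beta$ by (\ref{eq:limit}). Thus the modified $\ex\varphi$ is equivalent to $\varphi$. It is generated by $\tau ::= \sigma \mid \tau \wedge \tau \mid \tau \vee \tau \mid \X\tau \mid \tau \W \tau$, and the counting in Proposition~\ref{prop:quasi} is unaffected. With this grammar, the proof of Proposition~\ref{prop:split} produces a formula in dual normal form.

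\paragraph{A finer size bound.} Let $n = |\varphi|$, and let $\|\psi\|$ be the number of nodes of $\psi$ that have no limit node strictly above them. Each node of $\psi$ contributes at most three to $\|\lo\psi\|$ and to $\|\hi\psi\|$, so both are at most $3|\psi|$. A node $\alpha \W \beta$ of $\varphi$ contributes at most $4 + \|\lo\alpha\| \leq 4 + 3(n-2)$ to $\|\ex\varphi\|$, and any other node at most one. Hence $\|\ex\varphi\| \leq 3n^2$. Also, the argument $\psi$ of any limit subformula of $\ex\varphi$ satisfies $1 + \|\psi\| \leq 1 + 3(n-1) \leq 3n^2$.

Replacing limit subformulas by constants preserves both bounds. The proof of Proposition~\ref{prop:split} uses $s$ only to bound the size of formulas without limit nodes and of smallest limit subformulas, and these have at most $3n^2$ nodes by the two bounds. So its estimate holds with $s = 3n^2$. Finally, the computation of $\ex\varphi$ calls the translations of Stage~1 only on arguments of limit nodes and on left arguments of $\W$-nodes, which gives the stated description of the nodes contributing to $k$.

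\end{document}
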